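\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\mac}{\mathcal}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent}

\title{The width and length of well-ordered line-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A line-decomposition is like a path-decomposition, but its bags may be indexed by any linear order. Nguyen, Scott and Seymour proved that a graph of line-width $k$ has a line-decomposition of width at most $2k$ indexed by an ordinal. We determine how large this ordinal needs to be: $\omega^{2k+1}$ for countable graphs, and $\kappa^{k+1}$ for graphs of uncountable cardinality $\kappa$. Moreover, among the well-ordered decompositions of finite width of any one graph, there is one with minimum width and, up to a finite factor, minimum length.

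We also replace $2k$ by a sharp bound that depends on the ends of the graph, and on how far from a well-order the indexing set may be. Finally, we show that the minimum width of a well-ordered decomposition is determined by the countable subgraphs.
\end{abstract}

\section{Introduction}

Graphs in this paper are non-null and may be infinite. By a {\em line} we mean a nonempty linearly ordered set. If $L$ is a line, and $W_t\subseteq V(G)$ for each $t\in L$, we call $(L,(W_t:t\in L))$ a {\em line-decomposition} of $G$, with {\em bags} $W_t$, if
\begin{itemize}
\item for each vertex $v$, the set $I(v)=\{t\in L:v\in W_t\}$ is a nonempty interval of $L$; and
\item $I(u)\cap I(v)\ne\emptyset$ for each edge $uv$.
\end{itemize}
Its {\em width} is $\sup_t|W_t|-1$, and the least width that can be achieved is the {\em line-width} of $G$. If we only allow intervals of $\mathbb Z$ as lines, we obtain {\em path-width}. The interest of line-width comes from a theorem of Chudnovsky, Nguyen, Scott and Seymour~\cite{subtrees}:

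\begin{thm}\label{linecompact}
The line-width of a graph is the supremum of the path-widths of its finite subgraphs.
\end{thm}

When $L$ is a well-order we speak of a {\em wo-decomposition}, and call the order type of $L$ its {\em length}. The {\em wo-width} of $G$ is the least width of a wo-decomposition. Nguyen, Scott and Seymour~\cite{nss} asked how far the order type of $L$ can be restricted in terms of the width, and proved:

\begin{thm}\label{nssthm}
Every graph of line-width at most $k$ has wo-width at most $2k$, and this bound is attained.
\end{thm}

This says nothing about the length. A bound on the length, namely $\omega^k$, is given in~\cite{nss} for graphs with a ``prime'' line-decomposition, which form a special class of countable graphs. (Linearly ordered decompositions were used earlier by Seymour and Thomas~\cite{trees} to describe the graphs that exclude an infinite tree, but there the bags have no finite bound on their size.) Our first result strengthens \ref{nssthm} by giving the optimal length in general. Products and powers are those of ordinal arithmetic throughout.

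\begin{thm}\label{mainthm}
Let $\kappa$ be an infinite cardinal, and let $G$ have line-width at most $k$ and at most $\kappa$ vertices. Then $G$ has a wo-decomposition whose width equals the wo-width of $G$ (and so is at most $2k$), and whose length is at most
$$\omega^{2k+1}\ \text{ if }\kappa=\aleph_0,\qquad\qquad \kappa^{k+1}\ \text{ if }\kappa>\aleph_0.$$
\end{thm}

For all $k$ and $\kappa$ this length is best possible, even for forests, and even if we allow any finite width. Particular graphs may have much shorter decompositions, and one might expect that shortening a decomposition forces its width up. To a small extent it does: the union of $n$ disjoint rays has a wo-decomposition of finite width and length $\omega$, while for width one it needs length $\omega\cdot n$. We will show that a finite factor is all that is ever lost:

\begin{thm}\label{simult}
If $G$ has a wo-decomposition of finite width and length $\lambda$, then it has a wo-decomposition of minimum width and of length less than $\lambda\cdot\omega$.
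\end{thm}

For countable graphs we will identify the optimal length, up to this factor, in terms of the graph. As a consequence, we characterize the graphs of finite path-width (\ref{pathwidth}).

Next we turn to the width. Arbitrary lines give width $k$, and well-orders give $2k$; what happens in between? Define the {\em descent} of a linear order to be the supremum of the integers $i\ge0$ such that some subset is ordered as the reverse of $\omega^i$. Thus well-orders are the orders of descent zero, and \ref{nssthm} is the case $i=0$ of the following.

\begin{thm}\label{range}
For $0\le i\le k$, every graph of line-width at most $k$ has a line-decomposition of width at most $2k-i$ whose line has descent at most $i$.
\end{thm}

This in turn is the worst case of a bound in terms of ends. A {\em ray} is a one-way infinite path, and its subrays are its {\em tails}. Two rays are equivalent if for every finite $F\subseteq V(G)$ they have tails in the same component of $G\setminus F$, and the equivalence classes are the {\em ends} of $G$. An end $e$ {\em lives in} a set of vertices if each of its rays has a tail in that set. Its {\em degree} $\deg(e)$ is the supremum of the sizes of sets of disjoint rays in $e$. Recursively in the integer $n$, we say that $e$ has {\em weight at least $n$} if either
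\begin{itemize}
\item $\deg(e)\ge n$; or
\item for every finite $F\subseteq V(G)$, some end different from $e$, living in the same component of $G\setminus F$ as $e$, has weight at least $n-\deg(e)$.
\end{itemize}
The {\em weight} of $e$ is the supremum of these $n$. So an isolated end has weight equal to its degree, and for any other end we add the upper limit of the weights of the ends converging to it.

\begin{thm}\label{ends}
Let $G$ have line-width at most $k$. Then every end of $G$ has weight at most $k$. If $i,j\ge 0$ are integers and at most one end has weight more than $i+j$, then $G$ has a line-decomposition of width at most $k+j$ whose line has descent at most $i$.
\end{thm}

We obtain \ref{range} by setting $j=k-i$. Both results are best possible, for all $i,j,k$ with $i+j\le k$. Taking $i=0$, we see for instance that wo-width equals line-width for graphs of finite line-width with at most one end; and that a graph of line-width $k$ without $2j+2$ disjoint rays has wo-width at most $k+j$.

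Finally, by \ref{linecompact} and \ref{nssthm}, the finite subgraphs of $G$ determine its wo-width only up to a factor of two. The countable subgraphs determine it exactly:

\begin{thm}\label{compact}
For every integer $w\ge0$, a graph has wo-width at most $w$ if and only if all its countable subgraphs do.
\end{thm}

It follows that the graphs of wo-width at most $w$ are characterized by finitely many countable excluded minors. We prove \ref{ends} in section 3 (without using \ref{nssthm}), \ref{mainthm} and \ref{simult} in section 4, and \ref{compact} in section 5.

\section{Layouts}

It is easier to rearrange vertices than bags, so we begin with a translation. Write $V=V(G)$. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$. We call $A$ {\em connected} if it is nonempty and $G[A]$ is connected, and the {\em components} of $A$ are its maximal connected subsets. An {\em initial segment} of a linear order is a downward-closed subset, possibly empty.

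Let $X,A\subseteq V$ be disjoint, let $<$ be a linear order of $A$, and write $A_v=\{u\in A:u\le v\}$. The {\em width of $<$ over $X$} is
$$\sup_{v\in A}|N(X\cup A_v)|.$$
A {\em layout} of $G$ is a linear order of $V$, and its {\em width} is its width over $\emptyset$. Suppose that $<$ has width at most $k$ over $X$. We will use two observations without further reference.
\begin{itemize}
\item $|N(X\cup I)|\le k$ for every nonempty initial segment $I$ of $A$, because each finite subset of $N(X\cup I)$ is included in $N(X\cup A_v)$ for some $v\in I$.
\item If $\emptyset\ne C\subseteq A$, and $N(X\cup A_v)$ has at least $m$ vertices outside $C$ for each $v\in C$, then $<$ restricts to a layout of $G[C]$ of width at most $k-m$.
\end{itemize}
For finite graphs, the next result is Kinnersley's theorem~\cite{kinnersley} that path-width equals vertex separation number.

\begin{thm}\label{translate}
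If $<$ is a layout of width at most $k$, then the sets $\{v\}\cup N(V_v)$ $(v\in V)$ form a line-decomposition of width at most $k$, indexed by $(V,<)$. Conversely, if $(L,(W_t:t\in L))$ is a line-decomposition of width at most $k$, there is a layout $<$ of width at most $k$ such that:
\begin{itemize}
\item $u<v$ whenever all of $I(u)$ precedes all of $I(v)$;
\item the descent of $<$ is at most that of $L$; and
\item if $L$ is a well-order of type $\lambda$, then $<$ is a well-order of type less than $\lambda+\omega$.
\end{itemize}
\end{thm}
\Proof
A vertex $u$ belongs to $\{v\}\cup N(V_v)$ if and only if $x\le v\le u$ for some $x$ equal or adjacent to $u$. The first statement follows.

For the converse, let $D(v)$ be the least initial segment of $L$ including $I(v)$. Order $V$ by inclusion of the sets $D(v)$, breaking ties arbitrarily. Then the first bullet holds. If $u\in N(V_v)$, then $D(u)\supseteq D(v)$ and $I(u)$ meets $D(v)$, and so $I(u)$ includes a nonempty final segment of $D(v)$. The same is true if $D(u)=D(v)$. Any finitely many such vertices $u$, including $v$ itself, therefore lie in one bag. Hence $|N(V_v)|\le k$, and $D$ takes each value at most $k+1$ times.

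If $<$ includes the reverse of $\omega^i$, where $i\ge1$, it follows that there is a strictly decreasing sequence $(D_\xi:\xi<\omega^i)$ of initial segments of $L$. Choosing a member of each $D_\xi\setminus D_{\xi+1}$ gives the second bullet. In the third, the type of $<$ is at most $(k+1)\cdot(\lambda+1)<\lambda+\omega$. This proves \ref{translate}.~\bbox

Given a layout, a set $C$ is {\em before} a set $D$ if $u<v$ for all $u\in C$ and $v\in D$. A {\em chain} is a family of sets in which, of every two, one is before the other.

\begin{thm}\label{chains}
In a layout of width at most $k$, every family of disjoint connected sets is the union of $k+1$ chains.
\end{thm}
\Proof
Let the {\em hull} of a set be the least interval including it. If $v$ is in the hull of a connected set $C$, then $C$ meets $\{v\}\cup N(V_v)$. So no vertex is in the hulls of $k+2$ members of the family. Since finite interval graphs are perfect, every finite subfamily can be coloured with $k+1$ colours so that members with the same colour have disjoint hulls. By compactness, so can the whole family. This proves \ref{chains}.~\bbox

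Reversing a layout may increase its width, but there is a substitute. Note that if $N(A)$ is finite, then every end lives in $A$ or in $V\setminus A$.

\begin{thm}\label{reverse}
For every layout $<$ of width at most $k$, there is a layout $<'$ of width at most $k$ such that, for each end $e$, either all rays of $e$ are well-ordered by $<$, or they are all well-ordered by $<'$.
\end{thm}
\Proof
Take the line-decomposition with bags $W_v=\{v\}\cup N(V_v)$, reverse its line, and let $<'$ be the layout given by \ref{translate}. If $v_1<\cdots<v_{k+2}$, then some $v_h$ is not in $W_{v_1}$. Before the reversal, all of $I(v_1)$ precedes all of $I(v_h)$, and so $v_h<'v_1$. Thus $<$ and $<'$ do not agree on any set of $k+2$ vertices.

Suppose that a ray of $e$ contains vertices $u_1>u_2>\cdots$, and let $I=\bigcap_nV_{u_n}$. This ray has infinitely many vertices in $V_{u_n}\setminus I$, so $e$ lives in $V_{u_n}\setminus I$, for each $n$. Consequently every infinite sequence of distinct vertices of any ray of $e$ has an infinite subsequence that is decreasing under $<$. Such a sequence cannot be decreasing under $<'$. This proves \ref{reverse}.~\bbox

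\section{Ends and width}

If $C$ is connected and $N(C)$ is finite, the ends of $G[C]$ correspond to the ends of $G$ that live in $C$. Corresponding ends have the same degree. They also have the same weight, since in the definition of weight it is enough to consider sets $F\supseteq N(C)$.

We begin with the examples showing that \ref{range} and \ref{ends} cannot be improved.

\begin{thm}\label{sharpwidth}
Let $i,j\ge0$ and $k\ge i+j$ be integers. There is a graph of line-width at most $k$, with all ends of weight at most $i+j$, such that every line-decomposition whose line has descent at most $i$ has width at least $k+j$. If $k=i+j$, the graph can be taken to be a tree.
\end{thm}
\Proof
Let $r=k-i-j$, and let $B_0$ be the complete graph on $r+1$ vertices. To make $B_n$, take a two-way infinite path $P$ with vertices $p_m$ $(m\in\mathbb Z)$ in order, and disjoint copies $Q_m$ $(m\in \mathbb Z)$ of $B_{n-1}$, and add one edge between $p_m$ and $Q_m$ for each $m$. Inductively, $B_n$ has line-width at most $r+n$: for each $m$ in turn, list the bags for $Q_m$ with $p_m$ added, followed by $\{p_m,p_{m+1}\}$. The two ends containing tails of $P$ have degree one, and every other end lives in some $Q_m$. So all ends of $B_n$ have weight at most $n$.

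By \ref{translate}, it suffices to prove that if a layout of $B_n$ has finite width $w$ and descent at most $h$, then $w\ge r+2n-h$; for then $B_{i+j}$ is the required graph. This is clear for $n=0$, and we use induction on $n$. Let $C_m=V(Q_m)\cup\{p_m\}$. By \ref{chains} and Ramsey's theorem, there are integers $0<a_1<a_2<\cdots$ and $0>b_1>b_2>\cdots$ such that each of the sequences $(C_{a_t})$, $(C_{b_t})$ is increasing or decreasing under the relation ``before''.

Suppose that one is decreasing, say the first. Then $h\ge1$, and some $Q_{a_t}$ with $t\ge2$ has descent at most $h-1$, since otherwise their union would include the reverse of $\omega^{h+1}$. For each vertex $v$ of $Q_{a_t}$ we have $p_{a_{t+1}}<v<p_{a_1}$, and so $N(V_v)$ contains a vertex of $P$. Hence $w-1\ge r+2(n-1)-(h-1)$, as required.

So we may assume that both are increasing, and from the symmetry that $p_{a_4}<p_{b_4}$. For each vertex $v$ of $Q_{a_3}$ we have $p_{a_2}<v<p_{a_4}$ and $p_{a_1}<v<p_{b_4}$. The two corresponding subpaths of $P$ are disjoint, and both meet $N(V_v)$. Hence $w-2\ge r+2(n-1)-h$. This proves \ref{sharpwidth}.~\bbox

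\begin{thm}\label{weight}
If $G$ has a layout of width at most $k$, and an end $e$ of weight at least $n$, then $n\le k$.
\end{thm}
\Proof
We use induction on $n$, and may assume that $n\ge1$. Let $d=\min(n,\deg(e))$, and let $R_1,\ldots,R_d$ be disjoint rays of $e$. Let $J^-$ be the set of $v\in V$ such that some $R_h$ has no vertex in $V_v$, and let $J^+$ be the set of $v\in V$ such that some $R_h$ has no vertex outside $V_v$. Then $J^-$ is an initial segment disjoint from one of the rays, and $J^+$ is a final segment containing at most one vertex of one of the rays. So $F=N(J^-)\cup N(V\setminus J^+)$ is finite, and the component $K$ of $V\setminus F$ in which $e$ lives is disjoint from $J^-\cup J^+$. Hence, for each $v\in K$, the set $N(V_v)$ meets all of $R_1,\ldots,R_d$. In particular $d\le k$, so we may assume that $d<n$.

Thus some end $e'\ne e$ living in $K$ has weight at least $n-d$. Enlarge $F$ to a finite set that separates $e'$ from $e$. Then add the finitely many vertices of $R_1,\ldots,R_d$ that lie in the component where $e'$ lives. We obtain a connected set $C\subseteq K$, disjoint from $R_1,\ldots,R_d$, such that $N(C)$ is finite and $e'$ lives in $C$. The layout restricts to a layout of $G[C]$ of width at most $k-d$, and so $n-d\le k-d$ by the inductive hypothesis. This proves \ref{weight}.~\bbox

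\begin{thm}\label{descent}
A well-ordered sum of orders of descent at most $i$ has descent at most $i$. If $i\ge1$, and $L_0,L_1,\ldots$ have descent at most $i-1$, then $\cdots+L_2+L_1+L_0$ has descent at most $i$.
\end{thm}
\Proof
Suppose that the sum includes a copy of the reverse of $\omega^{i+1}$. In the first case, the first summand that meets this copy includes such a copy itself, since every nonempty final segment of $\omega^{i+1}$ has type $\omega^{i+1}$. In the second case, $\omega^{i+1}$ is the sum of an $\omega$-sequence of ordinals less than $\omega^i$. Both are impossible. This proves \ref{descent}.~\bbox

Now we come to the main result of this section. We build the new order greedily from the left. When there is no first vertex to take, we take a connected set instead, and the main case is when this set is a neighbourhood of an end. The device of keeping a separator in every bag while one side of it is traversed backwards is taken from~\cite{nss}. The use of Menger's theorem in step (4) is a standard argument about ends, going back to Halin~\cite{halin} (see also~\cite{gollin}), and the final uncrossing is of the kind used for finite path-width in~\cite{brst}.

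\begin{thm}\label{greedy}
Let $i,j,k\ge0$ be integers, let $G$ be connected, let $X,A\subseteq V$ be disjoint, and let $<$ be a linear order of $A$ of width at most $k$ over $X$. Suppose that every ray of $G[A]$ that is not well-ordered by $<$ belongs to an end of $G$ of weight at most $i+j$. Then $A$ has a linear order of width at most $k+j$ over $X$ and of descent at most $i$.
\end{thm}
\Proof
We use induction on $i+j+k$. Call $B\subseteq A$ {\em safe} if $|N(X\cup B\cup A_v)|\le k$ for all $v\in A\setminus B$. The empty set is safe, and so is the union of any nested family of safe sets. By transfinite recursion and \ref{descent}, it suffices to show the following: for each safe $B\ne A$, there is a nonempty $C\subseteq A\setminus B$ such that $B\cup C$ is safe, and $C$ has an order of width at most $k+j$ over $X\cup B$ and of descent at most $i$. Replacing $X,A$ by $X\cup B,A\setminus B$, we may assume that $B=\emptyset$. If $A$ has a least member $v$, we take $C=\{v\}$; so we assume it has none.

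Let $T$ be the set of vertices outside $X$ that have a neighbour in $X\cup A_v$ for every $v\in A$. Thus $N(X)\subseteq T$. Each finite subset of $T$ is included in some $N(X\cup A_v)$, so $|T|\le k$. Choose a set $J_0\ne A$ of the form $A_v$, disjoint from $T$. There are no edges between $X$ and $J_0$. For $C\subseteq J_0$, define $\partial C=N(C)\setminus T$. For $v\in J_0$ we have $N(X\cup A_v)=T\cup\partial A_v$, and so $|T|+|\partial A_v|\le k$.

\step{1}{Let $\emptyset\ne C\subseteq J_0$. Then $<$ restricts to a layout of $G[C]$ of width at most $k-|T|$, and every layout of $G[C]$ of width $w$ has width at most $w+|T|+|\partial C|$ over $X$. Moreover, $C$ is safe if there are disjoint rays of $G[C\cup\partial C]$, one starting at each vertex of $\partial C$, that all meet $A_v$ for every $v\in A$.}
The first claim holds since $T\subseteq N(X\cup A_v)\setminus C$ for $v\in C$, and the second since $N(X\cup I)\subseteq T\cup\partial C\cup(N(I)\cap C)$ for $I\subseteq C$. For the third, let $v\in A\setminus C$. Then
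$$N(X\cup C\cup A_v)\subseteq \big(N(X\cup A_v)\setminus(C\cup\partial C)\big)\cup(\partial C\setminus A_v).$$
Each of the rays starting in $\partial C\setminus A_v$ meets $A_v$, and so contains a vertex of $N(X\cup A_v)\cap(C\cup\partial C)$. Thus the right side has size at most $|N(X\cup A_v)|\le k$. This proves (1).

\step{2}{We may assume that $\partial C\ne\emptyset$ for every nonempty $C\subseteq J_0$.}
Suppose that $\partial C=\emptyset$. Passing to a component, we may assume that $C$ is connected. By (1), $C$ is safe. Since $G$ is connected and $C\ne V$, it follows that $T\ne\emptyset$. So the inductive hypothesis, applied in $G[C]$, gives a layout of $G[C]$ of width at most $k-|T|+j$ and descent at most $i$. By (1), its width over $X$ is at most $k+j$, as required. This proves (2).

\step{3}{There are sets $J_0\supseteq J_1\supseteq\cdots$ of the form $A_v$, with empty intersection, and sets $K_0\supseteq K_1\supseteq\cdots$, such that $K_n$ is a component of $J_n$ and $\partial K_{n+1}\subseteq K_n$ for each $n$.}
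Given $J_n$, the set $\partial J_n$ is finite and disjoint from $T\cup X$. So we can choose $J_{n+1}\subseteq J_n$ of the form $A_v$ such that no vertex of $\partial J_n$ has a neighbour in $J_{n+1}$. It follows that $\partial J_{n+1}\subseteq J_n$. Let $J=\bigcap_nJ_n$. A vertex of $\partial J$ would lie outside some $J_n$, and so would belong to $\partial J_n$ and have a neighbour in $J_{n+1}$. Hence $\partial J=\emptyset$, and $J=\emptyset$ by (2).

A component of $J_n$ that meets $J_{n+1}$ includes a component $D$ of $J_{n+1}$. It therefore includes $\partial D$, which by (2) is a nonempty subset of the finite set $\partial J_{n+1}$. So the number of components of $J_n$ meeting $J_{n+1}$ is finite and nonzero, and K\"onig's lemma provides the sets $K_n$. This proves (3).

\bigskip

Choose $x_n\in K_n$, and a path of $G[K_n]$ between $x_n$ and $x_{n+1}$, for each $n$. The union of these paths is infinite, connected and locally finite, so it contains a ray $R$, and $R$ has a tail in each $K_n$. Let $e$ be its end. Each $N(K_n)$ is finite, and each finite set is disjoint from some $K_n$; so a ray belongs to $e$ if and only if it has a tail in every $K_n$. Since every $A_v$ includes some $J_n$, every ray of $e$ meets every $A_v$. In particular $R$ has no least vertex, and so $e$ has weight at most $i+j$. Let $d=\deg(e)$. Then $d\le i+j$, and for all large $n$,
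\begin{equation}
\text{every end different from $e$ that lives in $K_n$ has weight at most $i+j-d$.}\tag{$*$}
\end{equation}

Call a subset of $J_0$ {\em deep} if it includes some $K_m$. Let $s_n$ be the minimum of $|\partial C|$ over all deep $C\subseteq K_n$. This minimum is attained by a connected set, since we may pass to a component. The sequence $(s_n)$ is nondecreasing, and $1\le s_n\le|\partial J_n|\le k$. So we can fix $n$ such that $(*)$ holds and $s_m=s_n$ for all $m\ge n$. Write $K=K_n$ and $s=s_n$.

\step{4}{$s\le d$, and there is a safe, deep, connected set $C\subseteq K$ with $|\partial C|=s$.}
Choose a deep connected set $C_1\subseteq K$ with $|\partial C_1|=s$. Given $C_h$, choose $m\ge\max(n,h)$ with $K_m\subseteq C_h$, and a deep connected set $C_{h+1}\subseteq K_{m+1}$ with $|\partial C_{h+1}|=s$. By (3), $C_{h+1}\cup\partial C_{h+1}\subseteq C_h$.

Let $H_h$ be the subgraph induced on $(C_h\cup\partial C_h)\setminus C_{h+1}$. Suppose that some $Z\subseteq V(H_h)$ with $|Z|<s$ meets all paths of $H_h$ between $\partial C_h$ and $\partial C_{h+1}$. Then the component $C'$ of $(C_h\cup\partial C_h)\setminus Z$ that includes $C_{h+1}$ is disjoint from $\partial C_h$. So $C'$ is a deep subset of $K$ with $\partial C'\subseteq Z$, contrary to the definition of $s$. By Menger's theorem, $H_h$ contains $s$ disjoint paths between $\partial C_h$ and $\partial C_{h+1}$.

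The union of these paths over all $h$ consists of $s$ disjoint rays of $G[C_1\cup\partial C_1]$, one starting at each vertex of $\partial C_1$. They have tails in every $K_m$, and so belong to $e$. Hence $s\le d$, and $C=C_1$ is safe by (1). This proves (4).

\bigskip

It remains to order the set $C$ of (4). Suppose first that $i=0$, so that $1\le s\le d\le j$. By (1) and \ref{reverse}, $G[C]$ has a layout $<'$ of width at most $k-|T|$ that well-orders every ray of $e$ in $G[C]$. By $(*)$, every other end of $G[C]$ has weight at most $j-s$. From the inductive hypothesis applied to $<'$, the graph $G[C]$ has a well-ordered layout of width at most $(k-|T|)+(j-s)$. By (1), its width over $X$ is at most $k+j$, as required.

Now suppose that $i\ge1$. Let $v\in C$, and let $I=K\cap A_v$. Since $A_v\subseteq J_n$ and $K$ is a component of $J_n$, we have $\partial I\subseteq\partial A_v$. Also $|\partial(C\cup I)|\ge s=|\partial C|$, since $C\cup I$ is a deep subset of $K$. The size of the neighbourhood of a set in $G\setminus T$ is a submodular function, so
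$$|\partial(C\cap A_v)|=|\partial(C\cap I)|\le|\partial C|+|\partial I|-|\partial(C\cup I)|\le|\partial A_v|\le k-|T|.$$
Thus the restriction of $<$ to $C$ has width at most $k$ over $X$. For $m\ge0$ let $L_m=C\cap(J_m\setminus J_{m+1})$. Then the restriction of $<$ to $L_m$ has width at most $k$ over $X\cup(C\cap J_{m+1})$. No ray of $G[L_m]$ belongs to $e$, so by $(*)$ they all belong to ends of weight at most $(i-1)+j$. From the inductive hypothesis, $L_m$ has an order of width at most $k+j$ over $X\cup(C\cap J_{m+1})$ and of descent at most $i-1$. With these orders, $\cdots+L_1+L_0$ is an order of $C$ of width at most $k+j$ over $X$, and its descent is at most $i$ by \ref{descent}. This proves \ref{greedy}.~\bbox

\noindent{\bf Proof of \ref{ends}.}\ \
The first statement follows from \ref{translate} and \ref{weight}. For the second, by \ref{translate} and \ref{reverse} we can choose a layout of width at most $k$ that well-orders all rays of the end of weight more than $i+j$, if there is such an end. Apply \ref{greedy} to each component of $G$, with $X=\emptyset$, and concatenate the resulting layouts in a well-order. By \ref{descent} and \ref{translate}, this proves \ref{ends}.~\bbox

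\section{Shortening a wo-decomposition}

Fix an infinite cardinal $\kappa$, and define $\Lambda_0=\kappa$ and $\Lambda_k=\Lambda_{k-1}\cdot\omega\cdot\kappa$. If $\kappa=\aleph_0$ then $\Lambda_k=\omega^{2k+1}$. Otherwise $\omega\cdot\kappa=\kappa$, and so $\Lambda_k=\kappa^{k+1}$. Thus $\Lambda_k$ is the bound in \ref{mainthm}. Again we start with the lower bound, which rests on the following.

\begin{thm}\label{many}
In a well-ordered layout of finite width, suppose that $A\subseteq V$ includes $\theta$ disjoint connected sets, each of order type at least $\mu$, where $\theta$ is an infinite cardinal. Then $A$ has order type at least $\mu\cdot\theta$.
\end{thm}
\Proof
By \ref{chains}, $\theta$ of the sets form a chain, and this chain has order type at least $\theta$. This proves \ref{many}.~\bbox

\begin{thm}\label{sharplength}
For each $k\ge0$ there is a forest with $\kappa$ vertices and line-width at most $k$, such that all its wo-decompositions of finite width have length at least $\Lambda_k$.
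\end{thm}
\Proof
Let $F_0$ consist of $\kappa$ isolated vertices. For $k\ge1$, make a tree $T_k$ from a ray as follows: for each vertex $p$ of the ray, take a new copy of $F_{k-1}$, and join $p$ to one vertex in each of its components. Let $F_k$ be the disjoint union of $\kappa$ copies of $T_k$. As in \ref{sharpwidth}, $F_k$ has line-width at most $k$.

Consider a well-ordered layout of $F_k$ of finite width. We claim that its type is at least $\Lambda_k$; this is clear when $k=0$. For $k\ge1$, each copy of $T_k$ includes infinitely many disjoint connected sets that each include a copy of $F_{k-1}$. By induction and \ref{many}, each copy of $T_k$ has type at least $\Lambda_{k-1}\cdot\omega$, and a second application of \ref{many} gives the claim. So by \ref{translate}, the length $\lambda$ of a wo-decomposition of finite width satisfies $\lambda+\omega>\Lambda_k$. Since $\Lambda_k$ is a limit ordinal, $\lambda\ge\Lambda_k$. This proves \ref{sharplength}.~\bbox

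We recall three standard facts. The ordinals less than $\omega^\beta$ are closed under addition. If $\omega^\beta\le\alpha<\omega^{\beta+1}$, then $\alpha\cdot\omega=\omega^{\beta+1}$. If a well-ordered set of type $\omega^\beta$ is partitioned into finitely many parts, then one of them has type $\omega^\beta$. We need one more fact of this kind.

\begin{thm}\label{sums}
Let $\gamma\ge1$, and let $\alpha_\xi,\beta_\xi$ $(\xi<\gamma)$ be ordinals with $\beta_\xi<\alpha_\xi\cdot\omega$ for each $\xi$. Then $\sum_{\xi<\gamma}\beta_\xi<\big(\sum_{\xi<\gamma}\alpha_\xi\big)\cdot\omega$.
\end{thm}
\Proof
We use induction on $\gamma$. The right side is a power of $\omega$, so the successor case is clear. Let $\gamma$ be a limit, and choose $\eta<\gamma$ with $\sigma=\sum_{\eta\le\xi<\gamma}\alpha_\xi$ minimum. If $\eta<\zeta<\gamma$, then $\pi=\sum_{\eta\le\xi<\zeta}\alpha_\xi$ satisfies $\pi+\sigma=\sigma$. Hence $\pi\cdot\omega\le\sigma$, and inductively $\sum_{\eta\le\xi<\zeta}\beta_\xi<\sigma$. It follows that $\sum_{\eta\le\xi<\gamma}\beta_\xi\le\sigma$. Together with the inductive hypothesis for the terms with $\xi<\eta$, this proves \ref{sums}.~\bbox

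Let us say that a {\em rank function} on $G$ is a map $\rho$ from the subsets of $V$ to the ordinals such that, for all $A\subseteq V$:
\begin{itemize}
\item[(R1)] $\rho(B)\le\rho(A)$ for all $B\subseteq A$;
\item[(R2)] if $A$ is nonempty and has only finitely many components, then $\rho(C)=\rho(A)$ for some component $C$ of $A$; and
\item[(R3)] every family $\mac C$ of disjoint connected subsets of $A$ can be well-ordered in such a way that $\sum_{C\in\mac C}\omega^{\rho(C)}<\omega^{\rho(A)+1}$.
\end{itemize}
All our upper bounds on length come from the next result.

\begin{thm}\label{shorten}
Let $\rho$ be a rank function on $G$, and let $w\ge0$ be an integer. If $G$ has a well-ordered layout of width at most $w$, then it has one of width at most $w$ and of type less than $\omega^{\rho(V)+1}$.
\end{thm}
\Proof
For disjoint $X,A\subseteq V$, say that $A$ is {\em short over $X$} if $A$ has a well-order of width at most $w$ over $X$ and of type less than $\omega^{\rho(A)+1}$. From (R1) we have:

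\step{1}{If $A$ is short over $X$, and $B$ is short over $X\cup A$, then $A\cup B$ is short over $X$.}
We prove by induction on $\alpha$ that, for all disjoint $X,A$, if $A$ has a well-order $<$ of type $\alpha$ and of width at most $w$ over $X$, then $A$ is short over $X$. This is trivial for finite $\alpha$, and the successor case follows from (1). So let $\alpha$ be a limit. Every bounded subset of $A$ has type less than $\alpha$.

Let $T=N(X\cup A)$; thus $|T|\le w$. If an unbounded component of $A$ meets $A_v$, then it meets $N(X\cup A_v)$, and so $A$ has at most $w$ unbounded components. Hence we can choose $v\in A$ such that $T\subseteq N(X\cup A_v)$, and $A_v$ meets every unbounded component of $A$. Put $X'=X\cup A_v$. Let $\mac C$ be the set of components of $A\setminus A_v$ with no neighbour in $X'$, and let $R$ be the union of the other components of $A\setminus A_v$. Each member of $\mac C$ is a component of $A$ disjoint from $A_v$, and so is bounded. We will list $A_v$ first, then $R$, and then the members of $\mac C$ one at a time.

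\step{2}{$R$ is short over $X'$.}
No member of $\mac C$ has a neighbour in $X'\cup R$. Therefore $N(X'\cup(R\cap A_u))\subseteq N(X\cup A_u)$ for each $u\in R$, and the restriction of $<$ to $R$ has width at most $w$ over $X'$. If $R$ is bounded, the inductive hypothesis applies; so we assume that $R$ is unbounded.

Let $P_0=\emptyset$. Given $P_n$, let $F_n$ be the finite set $R\cap N(X'\cup P_n)$, let $P_{n+1}$ be the least initial segment of $R$ including $P_n\cup F_n$, and let $R_n=P_{n+1}\setminus P_n$. Each $P_n$ is bounded, so by the inductive hypothesis $R_n$ is short over $X'\cup P_n$. Every component of $R$ meets $F_0$. Consequently $\bigcup_nP_n=R$, and $\emptyset\ne F_n\subseteq R_n$ for each $n$.

A component of $R_n\cup F_{n+1}$ that is disjoint from $F_n\cup F_{n+1}$ would be a component of $R$ with no neighbour in $X'$, and there is none. So $R_n\cup F_{n+1}$ has only finitely many components. By (R1) and (R2), there is a connected set $D_n\subseteq R_n\cup R_{n+1}$ with $\rho(D_n)\ge\rho(R_n)$. The sets $D_n$ with $n$ even are disjoint, and so are those with $n$ odd. By (R3), only finitely many of them satisfy $\rho(D_n)=\rho(R)$. Hence $\rho(R_n)<\rho(R)$ for all but finitely many $n$.

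Now concatenate the well-orders that show that $R_0,R_1,\ldots$ are short. They all have type less than $\omega^{\rho(R)+1}$, and all but finitely many have type less than $\omega^{\rho(R)}$. So their sum has type less than $\omega^{\rho(R)+1}$. This proves (2).

\step{3}{$\bigcup\mac C$ is short over $X'\cup R$.}
We may assume that $\mac C\ne\emptyset$. Well-order $\mac C$ as in (R3), applied to the set $\bigcup\mac C$. Let $C\in\mac C$, and let $Z$ be the union of $X'\cup R$ and the members of $\mac C$ earlier than $C$. For $u\in C$,
$$N(Z\cup(C\cap A_u))\subseteq T\cup\big(C\cap N(C\cap A_u)\big)\subseteq N(X\cup A_u),$$
where the second inclusion uses the choice of $v$. So the restriction of $<$ to $C$ has width at most $w$ over $Z$. Since $C$ is bounded, it is short over $Z$. Concatenate the corresponding well-orders. By \ref{sums}, the result has type less than
$$\Big(\sum_{C\in\mac C}\omega^{\rho(C)}\Big)\cdot\omega\le\omega^{\rho(\bigcup\mac C)+1}.$$
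This proves (3).

\bigskip

By the inductive hypothesis, $A_v$ is short over $X$. From (1), (2) and (3), so is $A$. Taking $X=\emptyset$ and $A=V$, this proves \ref{shorten}.~\bbox

\noindent{\bf Proof of \ref{simult}.}\ \
By \ref{translate}, $G$ has a well-ordered layout $\prec$ of some finite width $m$, and of type less than $\lambda+\omega\le\lambda\cdot\omega$. Let $\tau(A)$ be the type of $A$ under $\prec$. For nonempty $A$ let $\rho(A)$ be the largest $\beta$ with $\omega^\beta\le\tau(A)$, and let $\rho(\emptyset)=0$. Then (R1) is clear, and (R2) follows from the partition property of $\omega^\beta$. For (R3), use \ref{chains} to partition $\mac C$ into $m+1$ chains under $\prec$, and list these chains one after another. This gives
$$\sum_{C\in\mac C}\omega^{\rho(C)}\le\tau(A)\cdot(m+1)<\omega^{\rho(A)+1}.$$
So $\rho$ is a rank function, and $\omega^{\rho(V)+1}\le\lambda\cdot\omega$. Now apply \ref{shorten} with $w$ the wo-width of $G$, using \ref{translate} in both directions. This proves \ref{simult}.~\bbox

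Because of \ref{simult}, we can be wasteful with the width when we look for a short decomposition.

\bigskip

\noindent{\bf Proof of \ref{mainthm}.}\ \
We use induction on $k$. If $k=0$ then $G$ has no edges and the result is clear, so let $k\ge1$. Suppose first that $G$ is connected, and let $(L,(W_t:t\in L))$ be a line-decomposition of width at most $k$. Let $H$ be the graph on $V$ in which distinct vertices are adjacent if they share a bag. Fix a vertex, and let $Y_n$ be the set of vertices at distance $n$ from it in $H$. Let $L_n$ be the union of the sets $I(v)$ for $v\in Y_0\cup\cdots\cup Y_n$; this is an interval of $L$. Let $Z_n$ be the set of vertices in $Y_n$ with a neighbour in $Y_{n+1}$, and let $Z_{-1}=\emptyset$.

Let $n\ge1$, with $Y_n\ne\emptyset$. For each $v\in Y_n$, the interval $I(v)$ meets $L_{n-1}$. Three pairwise intersecting intervals have a common member, so $(L_{n-1},(W_t\cap Y_n:t\in L_{n-1}))$ is a line-decomposition of $G[Y_n]$. Its width is at most $k-1$, since each $W_t$ with $t\in L_{n-1}$ meets $Y_0\cup\cdots\cup Y_{n-1}$. Moreover, if $v\in Z_n$ then $I(v)\not\subseteq L_{n-1}$. At most $k+1$ of the intervals meeting $L_{n-1}$ extend beyond it on each side, and so $|Z_n|\le2k+2$.

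By the inductive hypothesis, for each $n\ge 0$ with $Y_n\ne\emptyset$ there is a wo-decomposition of $G[Y_n]$ of width at most $2k-2$ and length at most $\Lambda_{k-1}$. Add $Z_{n-1}\cup Z_n$ to all its bags, and concatenate these decompositions in order of $n$. This gives a wo-decomposition of $G$ of finite width and of length at most $\Lambda_{k-1}\cdot\omega$. By \ref{simult}, $G$ has one of minimum width and of length at most $\Lambda_{k-1}\cdot\omega\cdot q$, for some integer $q$.

In general, apply this to each component of $G$, and concatenate the results in a well-order of type at most $\kappa$. The width is the wo-width of $G$, and the length is at most $\Lambda_{k-1}\cdot\omega\cdot\kappa=\Lambda_k$. This proves \ref{mainthm}.~\bbox

For countable graphs there is a rank function that can be read off from the graph. Say that $\nu(A)\ge0$ for all $A\subseteq V$, and that $\nu(A)\ge n+1$ if $A$ includes infinitely many disjoint connected sets $C$ with $\nu(C)\ge n$. Let $\nu(A)$ be the supremum of the integers $n$ with $\nu(A)\ge n$. For instance, $\nu(A)=0$ if and only if $A$ is finite.

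\begin{thm}\label{nest}
Let $G$ be countable, with line-width at most $k$, and let $n=\nu(V)$. Then $n\le2k+1$, and every wo-decomposition of $G$ of finite width has length at least $\omega^n$, and there is one of minimum width with length less than $\omega^{n+1}$.
\end{thm}
\Proof
By \ref{many} and induction on $m$, a nonempty set $A$ with $\nu(A)\ge m$ has type at least $\omega^m$ in every well-ordered layout of finite width. With \ref{mainthm} and \ref{translate}, this gives the first two statements. For the third, by \ref{shorten} it suffices to show that $\nu$ is a rank function. Conditions (R1) and (R2) are clear. In (R3), the family $\mac C$ is countable, and all but finitely many of its members satisfy $\nu(C)<\nu(A)$; so any order of type at most $\omega$ will do. This proves \ref{nest}.~\bbox

Two reasons why a graph of finite line-width may fail to have finite path-width are pointed out in~\cite{nss}. There are no others:

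\begin{thm}\label{pathwidth}
A graph has finite path-width if and only if it has finite line-width, is countable, and does not have infinitely many disjoint infinite connected subgraphs.
\end{thm}
\Proof
Necessity was observed in~\cite{nss}. Conversely, the conditions imply that $\nu(V)\le1$. By \ref{nest} and \ref{translate}, there is a well-ordered layout of some finite width $w$ and of type less than $\omega^2$. Partition it into consecutive intervals $A_1,\ldots,A_m$, each of type at most $\omega$, and let $Z$ be the finite set $\bigcup_hN(A_1\cup\cdots\cup A_h)$. There are no edges between different sets $A_h\setminus Z$. So by interleaving these sets, keeping the order within each, we obtain a layout of $G\setminus Z$ of type at most $\omega$ and width at most $mw$. Apply \ref{translate}, and add $Z$ to every bag. This proves \ref{pathwidth}.~\bbox

\section{Countable subgraphs}

To prove \ref{compact}, we choose a countable subgraph that imitates each remaining piece of the graph infinitely often. We then insert each piece at a limit of its imitations.

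\bigskip

\noindent{\bf Proof of \ref{compact}.}\ \
``Only if'' is clear. We prove ``if'' by induction on $w$, and may assume that $G$ is connected. For a finite nonempty set $S\subseteq V$ and an integer $p\ge0$, an {\em $(S,p)$-set} is a countable connected set $D$ such that $S\subseteq N(D)$ and $G[D]$ has wo-width at least $p$. Choose a family $\mac D(S,p)$ of disjoint $(S,p)$-sets that is either countably infinite, or finite and maximal. Starting from one vertex and closing up in $\omega$ steps, we obtain a countable nonempty $U\subseteq V$ that includes every member of $\mac D(S,p)$, for all $p$ and all finite nonempty $S\subseteq U$.

By \ref{translate}, $G[U]$ has a well-ordered layout $<$ of width at most $w$. We write $N_U$ for neighbourhoods in $G[U]$.

\step{1}{For each component $C$ of $V\setminus U$, there is an initial segment $Y_C$ of $U$ such that $N(C)\subseteq N_U(Y_C)$, and $G[C]$ has wo-width at most $w-|N_U(Y_C)|$.}
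Let $p$ be the maximum wo-width of a countable subgraph of $G[C]$. Since $G$ is connected, $N(C)\ne\emptyset$; let $S$ be any finite nonempty subset of $N(C)$. Then $C$ includes an $(S,p)$-set, which is disjoint from every member of $\mac D(S,p)$. So $\mac D(S,p)$ is infinite. By \ref{chains}, it has members $D_1,D_2,\ldots$, each before the next. Let $Y$ be the least initial segment of $U$ including them all, and let $T=N_U(Y)$. Thus $|T|\le w$.

Each vertex of $S$ has a neighbour in every $D_n$, and has at most $w$ later neighbours in $U$. So it does not belong to $Y$, and hence $S\subseteq T$. In particular $|S|\le w$. Since $S$ was arbitrary, $N(C)$ is finite, and we may take $S=N(C)$.

For large $n$, every vertex of $T$ has a neighbour before $D_n$, and so $T\subseteq N_U(U_v)\setminus D_n$ for each $v\in D_n$. Therefore $<$ restricts to a well-ordered layout of $G[D_n]$ of width at most $w-|T|$. It follows that $p\le w-|T|<w$, and by the inductive hypothesis $G[C]$ has wo-width at most $p$. Taking $Y_C=Y$, this proves (1).

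\bigskip

Give each component $C$ of $V\setminus U$ a well-ordered layout of width at most $w-|N_U(Y_C)|$, and insert it into the order of $U$ immediately after $Y_C$. Components inserted in the same place are listed one after another in some well-order. The result is a well-order of $V$, and each $C$ is before $N(C)$. By (1), if $v\in U$ then $N(V_v)\subseteq N_U(U_v)$; and if $v$ belongs to a component $C$, then
$$N(V_v)\subseteq N_U(Y_C)\cup\big(C\cap N(C\cap V_v)\big).$$
In both cases $|N(V_v)|\le w$. By \ref{translate}, this proves \ref{compact}.~\bbox

In the next result, minors may have infinite branch sets. We use a theorem of Thomas~\cite{thomas}: for every finite planar graph $H$, the graphs (finite or infinite) with no $H$ minor are well-quasi-ordered by the minor relation.

\begin{thm}\label{minors}
For every integer $w\ge0$ there is a finite set $\mac F_w$ of countable graphs, such that a graph has wo-width at most $w$ if and only if it has no minor in $\mac F_w$.
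\end{thm}
\Proof
Taking minors does not increase wo-width, since we can replace each bag by the set of branch sets that meet it. Let $H$ be a finite tree of path-width more than $w$, and let $\mac G$ be the class of countable graphs with wo-width more than $w$ and with no $H$ minor. By Thomas' theorem, there is a finite $\mac F\subseteq\mac G$ such that every member of $\mac G$ has a minor in $\mac F$. By \ref{compact}, we may take $\mac F_w=\mac F\cup\{H\}$. This proves \ref{minors}.~\bbox

This proof does not produce the sets $\mac F_w$, and we do not know an explicit description of them in general. Nor does \ref{ends} give a formula for wo-width: its bound is attained for all $i+j\le k$, but not by every graph.

\end{document}
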